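\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\def\N{{\mathbb N}}\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}
\def\E{{\mathbb E}}\def\P{{\mathbb P}}\def\eps{\epsilon}
\def\GIG{\mathrm{GIG}}\def\tnu{\widetilde\nu}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{About a regression version of the extended Matsumoto-Yor property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
Let $\alpha,\beta>0$ be distinct, let $X$ and $Y$ be independent non-degenerate positive random variables, and put
$$U=Y\,\tfrac{1+\beta XY}{1+\alpha XY}\quad\mbox{and}\quad V=X\,\tfrac{1+\alpha XY}{1+\beta XY}.$$
Letac and Weso\l owski showed that independence of $U$ and $V$ forces $X$ and $Y$ to be generalized inverse Gaussian. We prove that three constant regressions already force this conclusion. For instance, when $\alpha<\beta$ it is enough that $\E(V^{-1}|U)$, $\E(V|U)$ and $\E(V^2|U)$ are constant. We assume no densities, and no moments except those which appear in the conditions.

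When $\alpha>\beta$ one can either exchange $U$ and $V$ or add a fourth regression. One regression is never enough. We do not know whether two are.
\end{abstract}

\section{The discrete KdV map and regression conditions}

For distinct $\alpha,\beta\ge0$ the local rule of the modified discrete Korteweg - de Vries model is the involution of $(0,\infty)^2$ given by
$$
F_{dK}^{(\alpha,\beta)}(x,y)=\left(y\,\tfrac{1+\beta xy}{1+\alpha xy},\;x\,\tfrac{1+\alpha xy}{1+\beta xy}\right).
$$
Croydon and Sasada (2020) obtain stationary measures of this model from independent pairs $(X,Y)$ whose image $(U,V)=F_{dK}^{(\alpha,\beta)}(X,Y)$ is again an independent pair. They found such pairs with generalized inverse Gaussian (GIG) laws and conjectured that, for $\alpha,\beta>0$, there are no other non-degenerate ones. Bao and Noack (2021) confirmed this for smooth positive densities. The general case is the main theorem of Letac and Weso\l owski (2022).

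The case $\beta=0$ is the Matsumoto-Yor (MY) property. There, much less than independence of $U$ and $V$ is needed: Weso\l owski (2002) and Chou and Huang (2004) use only conditional moments of $V$ given $U$. As far as we know, no result of this kind was available for $\alpha,\beta>0$. There is a reason for this. When $\beta=0$ the variable $1/U=\alpha X+1/Y$ is a sum of independent terms, so Laplace transforms turn regressions into ordinary differential equations. For $\alpha,\beta>0$ this structure is lost, and the transform used by Letac and Weso\l owski (2022) involves the whole joint law of $(U,V)$.

Our first main result is that three regression conditions characterize the GIG laws, for all distinct $\alpha,\beta>0$. We condition on $U$ if $\alpha<\beta$ and on $V$ if $\alpha>\beta$. Our second main result is that four conditions suffice for the opposite conditioning.

The proof studies the conditions at one end of the range of the conditioning variable. We show that, after an exponential tilt, a Mellin transform of the law of $Y$ extends to a meromorphic function. Its residues and the tilted moments of $X$ satisfy an infinite triangular system, which identifies the law of $X$. What remains is a linear integral equation for the law of $Y$, and we solve it with the help of the infinite divisibility of the GIG distribution.

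The results are stated in Section 2. Section 3 discusses the number of conditions. Sections 4 and 5 prove the first and the second main result, and Section 6 points to related work.

\section{GIG laws and the regression characterization}

For $\lambda\in\R$ and $a,b>0$ the law $\GIG(\lambda,a,b)$ has a density on $(0,\infty)$ proportional to $x^{\lambda-1}e^{-ax-b/x}$. We write $\N=\{0,1,\ldots\}$. We will recognize this law through the following moment form of its Stein characterization, for which see Koudou and Ley (2014).

\begin{proposition}\label{stein}
Let $a>0$ and $r,\lambda,b\in\R$. Let $\pi$ be a positive measure on $(0,\infty)$ whose moments $M_k=\int z^k\pi(dz)$, $k\in r+\N$, are finite and satisfy
$$(k+\lambda)M_k-aM_{k+1}+bM_{k-1}=0,\qquad k\in r+1+\N.$$
Then $\pi(dz)=Cz^{\lambda-1}e^{-az-b/z}dz$ for some $C\ge0$.
\end{proposition}
\begin{proof}
The recurrence gives $M_{r+i}\le C^{i+1}i!$, so $\pi_r=z^r\pi$ has an exponential moment. The recurrence also says that
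$$\int\left[z^2P'(z)+((r+1+\lambda)z-az^2+b)P(z)\right]\pi_r(dz)=0$$
for polynomials $P$. This extends to $P(z)=e^{\zeta z}$, first for small $\zeta$ and then, by analytic continuation, for all imaginary $\zeta$. Hence $(z^2\pi_r)'=((r+1+\lambda)z-az^2+b)\pi_r$ in the sense of distributions. Solving this equation on $(0,\infty)$ gives the result.
\end{proof}

Let $r\in\R$ and $n\ge1$. We say that $V$ \emph{satisfies $R_n(r)$ given} $U$ if $\E V^r$ and $\E V^{r+n}$ are finite and there are constants $\gamma_0,\ldots,\gamma_{n-1}$ such that
\begin{equation}\label{R}
\E(V^{r+j+1}|U)=\gamma_j\,\E(V^{r+j}|U),\qquad j=0,\ldots,n-1.
\end{equation}
For $r\in\{-n,\ldots,0\}$ this means exactly that the $n$ non-trivial regressions among $\E(V^r|U),\ldots,\E(V^{r+n}|U)$ are constant.

\begin{theorem}\label{main}
Let $X$ and $Y$ be independent, positive and non-Dirac. Let $\alpha,\beta>0$ and $(U,V)=F_{dK}^{(\alpha,\beta)}(X,Y)$. Assume that, for some $r\in\R$, one of the following holds:
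\begin{enumerate}
\item[(i)] $\alpha<\beta$ and $V$ satisfies $R_3(r)$ given $U$;
\item[(ii)] $\alpha>\beta$ and $V$ satisfies $R_4(r)$ given $U$.
\end{enumerate}
Then, for some $\lambda\in\R$ and $c_1,c_2>0$,
\begin{equation}\label{XY}
X\sim\GIG(\lambda,\alpha c_1,c_2)\quad\mbox{and}\quad Y\sim\GIG(\lambda,\beta c_2,c_1).
\end{equation}
In particular, $U$ and $V$ are independent.
\end{theorem}

Exchanging $X$ with $Y$ and $\alpha$ with $\beta$ exchanges $U$ with $V$. So part (i) alone covers every pair of parameters, as in the following special case.

\begin{corollary}
Let $X,Y,U,V$ be as above, with $\alpha\ne\beta$. Then \eqref{XY} holds for some $\lambda,c_1,c_2$ if and only if
\begin{itemize}
\item $\E(V^{-1}|U)$, $\E(V|U)$, $\E(V^2|U)$ are finite constants, in the case $\alpha<\beta$;
\item $\E(U^{-1}|V)$, $\E(U|V)$, $\E(U^2|V)$ are finite constants, in the case $\alpha>\beta$.
\end{itemize}
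The exponents $-1,1,2$ can be replaced by $1,2,3$.
\end{corollary}

For the proof we use $\theta=\alpha/\beta$ and the variables $(Z,W,T,S)=(\beta X,1/Y,\beta V,1/U)$. They are related by
\begin{equation}\label{map}
t=\eta z,\qquad s=\eta w,\qquad\mbox{where}\quad\eta=\tfrac{w+\theta z}{w+z}.
\end{equation}
With $c_1=a$ and $c_2=b/\beta$, Theorem \ref{main} is equivalent to the next statement.

\begin{theorem}\label{equiv}
Let $Z$ and $W$ be independent, positive and non-Dirac, and define $(T,S)$ by \eqref{map}. Assume that $T$ satisfies $R_n(r)$ given $S$, where $n=3$ if $0<\theta<1$ and $n=4$ if $\theta>1$. Then, for some $\lambda\in\R$ and $a,b>0$,
$$Z\sim\GIG(\lambda,\theta a,b)\quad\mbox{and}\quad W\sim\GIG(-\lambda,a,b).$$
\end{theorem}

The map \eqref{map} satisfies the identities used by Letac and Weso\l owski (2022), which now read
\begin{equation}\label{id}
\tfrac ts=\tfrac zw,\qquad t+s=\theta z+w,\qquad \tfrac1t+\tfrac\theta s=\tfrac1z+\tfrac1w.
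\end{equation}
It also preserves the measure $dz\,dw/(zw)$. Hence the laws in Theorem \ref{equiv} make $T$ and $S$ independent, with laws $\GIG(\lambda,a,b)$ and $\GIG(-\lambda,a,\theta b)$.

The characterization by independence has no moment assumption, but it follows from Theorem \ref{equiv}. Indeed, suppose that $T$ and $S$ are independent, and tilt the probability by $\exp(-\theta Z-W-1/Z-1/W)$. By \eqref{id} both pairs stay independent, and all moments become finite. We apply Theorem \ref{equiv} and remove the tilt. This gives densities of the stated form with real $a,b$, and both are integrable only if $a,b>0$.

\section{The MY case and the number of conditions}

For $\beta=0$, Weso\l owski (2002) needs only the two regressions $\E(V|U)$ and $\E(V^{-1}|U)$. We have neither proved nor disproved that two conditions suffice when $\alpha,\beta>0$. The system of Section \ref{sZ} acquires three new unknowns at each step, so our argument uses all three conditions. We also leave open whether three suffice in Theorem \ref{main} (ii). A single condition does not.

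\begin{proposition}
For every positive $\theta\ne1$ and every $r\in\R$ there are independent, non-Dirac, discrete $Z$ and $W$ such that $T$ satisfies $R_1(r)$ given $S$.
\end{proposition}
\begin{proof}
Choose $z_1,z_2>0$ with $\max(1,\theta)z_1<1<\min(1,\theta)z_2$, and put $\phi(t)=t^r(t-1)$. Define $(w_i)_{i\in\Z}$ by $w_0=1$ and $s(z_2,w_{i+1})=s(z_1,w_i)$. This sequence increases from $0$ to $\infty$ if $\theta<1$, and decreases from $\infty$ to $0$ if $\theta>1$. Let $\P(Z=z_j)=p_j$ and $\P(W=w_i)=q_i$. Each value of $S$ comes from exactly two values of $(Z,W)$, so $\E(\phi(T)|S)=0$ means that
$$\frac{q_{i+1}}{q_i}=-\frac{p_1\,\phi(t(z_1,w_i))}{p_2\,\phi(t(z_2,w_{i+1}))},\qquad i\in\Z.$$
The right hand side is positive. It tends to $\frac{p_1}{p_2}(\frac{z_1}{z_2})^r\frac{1-cz_1}{cz_2-1}$, where $c=\max(1,\theta)$ as $i\to\infty$ and $c=\min(1,\theta)$ as $i\to-\infty$. The first limit is smaller than the second. If $p_1/p_2$ is chosen so that $1$ lies strictly between them, then $(q_i)$ is summable and can be normalized.
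\end{proof}

\section{Proof of Theorem \ref{equiv} for $\theta<1$}

The assumption $\theta<1$ is used only in Sections \ref{sa} and \ref{send}. The other parts are written for any $\theta\neq1$ and will serve again in Section 5.

\subsection{First consequences of the regression conditions}

The variables $(1/(\theta Z),1/W,1/T,\theta/S)$ are also related by \eqref{map}. Passing to them changes $R_n(r)$ into $R_n(-r-n)$ and preserves the form of the conclusion. So we assume from now on that $r\ge-2$.

Let $\mu$ and $\nu$ be the laws of $Z$ and $W$. The factor $\eta$ moves monotonically from $1$ to $\theta$ as $z$ goes from $0$ to $\infty$. In particular $\E Z^k<\infty$ for $r\le k\le r+n$. Moreover, $t$ is strictly increasing in $z$, and $s$ is strictly increasing in $w$. We put
$$D=w-s=\tfrac{(1-\theta)zw}{z+w}$$
and note that $t\to z$ and $D\to(1-\theta)z$ as $w\to\infty$. With $\phi_j(t)=t^{r+j}(t-\gamma_j)$ the hypothesis gives
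\begin{equation}\label{test}
\E\,\phi_j(T)H(S)=0,\qquad j=0,\ldots,n-1,
\end{equation}
whenever the expectation converges absolutely.

\begin{proposition}\label{first}
\begin{enumerate}
\item[(i)] $0<\gamma_0<\gamma_1<\gamma_2$.
\item[(ii)] $W$ is unbounded.
\item[(iii)] $\P(Z<\gamma_1)>0$ and $\P(Z>\gamma_1)>0$.
\item[(iv)] $(1-\theta)\,\E\,\phi_1(Z)>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) We have $\gamma_j=\E T^{r+j+1}/\E T^{r+j}$ and $T$ is not Dirac, so the Cauchy-Schwarz inequality applies strictly.

(ii) By \eqref{test}, if $\P(S>c)>0$ then
\begin{equation}\label{spread}
\P(S>c,\,T\le\gamma_0)>0\quad\mbox{and}\quad\P(S>c,\,T\ge\gamma_2)>0.
\end{equation}
Suppose that $W$ is bounded. On the support of $\mu\otimes\nu$ in $[0,\infty]\times[0,\infty)$, the continuous function $s$ attains its maximum at a single corner. The function $t$ has a limit in $[0,\infty]$ at this corner. This contradicts \eqref{spread} for $c$ close to the maximum.

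(iii) If $Z\ge\gamma_1$ a.s., then $T\ge t(\gamma_1,W)>\gamma_0$ on $\{S>c\}$ for large $c$. This contradicts (ii) and \eqref{spread}. The other case is symmetric.

(iv) Let $\theta<1$ and $q=r+1\ge-1$. We must show that
$$\gamma_1=\frac{\E Z^{q+1}\eta^{q+1}}{\E Z^q\eta^q}<\frac{\E Z^{q+1}}{\E Z^q}.$$
For $q<0$ use $\eta^{q+1}\le1<\eta^q$. For $q\ge0$ use $\eta^{q+1}<\eta^q$, and then Chebyshev's covariance inequality for the measure $z^q\mu(dz)$ and the non-increasing function $z\mapsto\E(\eta^q|Z=z)$. For $\theta>1$ all the inequalities are reversed.
\end{proof}

\subsection{An exponential tilt and an expansion}\label{sa}

Given $a\ge0$, we define
$$\pi(dz)=e^{-a(1-\theta)z}\mu(dz),\qquad M_k=\int z^k\pi(dz),\qquad\tnu(dw)=e^{aw}\nu(dw).$$
Let $\theta<1$. By Proposition \ref{first} (iv) and (iii), the continuous function $a\mapsto\E\,\phi_1(Z)e^{-a(1-\theta)(Z-\gamma_1)}$ is positive at $0$ and tends to $-\infty$. So we can fix $a$ with
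\begin{equation}\label{a}
a>0\qquad\mbox{and}\qquad\int\phi_1\,d\pi=0.
\end{equation}
All $M_k$ with $k\ge r$ are finite. For $k\in\{r,\ldots,r+n\}$ and $p\in\C$ let
$$\Lambda_k(w,p)=\int z^k\eta^{k+p}e^{-aD}\mu(dz),$$
so that $\E(T^kS^pe^{aS}|W=w)=w^pe^{aw}\Lambda_k(w,p)$.

Expand $\eta^{k+p}e^{-aD}$ in powers of $1/w$. Each coefficient is $e^{-a(1-\theta)z}$ times a polynomial in $(z,p)$. Integrating the $m$th coefficient against $z^k\mu(dz)$ gives a polynomial $\ell_{k,m}(p)$. For example,
\begin{equation}\label{l01}
\ell_{k,0}=M_k,\qquad\ell_{k,1}(p)=(\theta-1)\left[(k+p)M_{k+1}-aM_{k+2}\right].
\end{equation}
We claim that for every $\sigma>0$, uniformly for $w\ge1$ and for $p$ in compact sets,
\begin{equation}\label{exp}
\Lambda_k(w,p)=\sum_{0\le m<\sigma}\ell_{k,m}(p)\,w^{-m}+O(w^{-\sigma}).
\end{equation}
Indeed, with $\eps=1/w$ we have $\eta=\frac{1+\theta\eps z}{1+\eps z}$ and $D=\frac{(1-\theta)z}{1+\eps z}$. So the $m$th derivative of $\eta^{k+p}e^{-aD}$ in $\eps$ is $O((1+z)^{2m}e^{-aD})$. For $\eps z\le1$ we have $D\ge(1-\theta)z/2$, so this derivative is bounded and Taylor's formula handles the range $z\le w$. For $z>w$ we have $D\ge(1-\theta)w/2$, and the function and its Taylor terms are all $O(e^{-cw})$ with some $c>0$. This proves \eqref{exp}.

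\subsection{The tail of $\tnu$ has polynomial order}

Let $\lambda\in[-\infty,\infty]$ be the abscissa of convergence of
$$N(p)=\int_{[1,\infty)}w^p\,\tnu(dw).$$

\begin{proposition}\label{tail}
Assume \eqref{a}, and \eqref{exp} with $\sigma=1$ for $k=r+1,r+2$. Then $\lambda$ is finite.
\end{proposition}
\begin{proof}
By assumption, $m(w)=\int\phi_1(t)e^{-aD}\mu(dz)$ is $O(1/(1+w))$. Let $z_w$ solve $t(z_w,w)=\gamma_1$ and put $s_w=s(z_w,w)$. Let $H\ge0$ be monotone. Suppose that $H$ is bounded with bounded support, or that $H$ has polynomial growth and $\lambda=\infty$. Then \eqref{test} applies to $e^{as}H(s)$ and gives
$$
\iint\phi_1(t)e^{-aD}\,[H(s)-H(s_w)]\,\mu(dz)\,\tnu(dw)=-\int m(w)H(s_w)\,\tnu(dw).
$$
The integrand on the left has a constant sign, since $t$ and $s$ are monotone in $z$.

By Proposition \ref{first} (iii) there is a compact set of positive $\mu$-measure on which $(1-\theta)(\gamma_1-z)>0$. On this set $s-s_w\to(1-\theta)(\gamma_1-z)$ uniformly as $w\to\infty$. So there are $\delta,w_0>0$ such that $s\ge s_w+\delta$ and $|\phi_1(t)|e^{-aD}\ge\delta$ on this set for $w\ge w_0$. Hence, with $C$ independent of $H$,
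\begin{equation}\label{ineq}
\int_{[w_0,\infty)}|H(s_w+\delta)-H(s_w)|\,\tnu(dw)\le C\int\frac{H(s_w)}{1+s_w}\,\tnu(dw).
\end{equation}
Fix $k\ge\max(1,4C/\delta)$.

First take $H(s)=(1+s)^{-k}\mathbf 1_{s\le L}$. The integrand on the left of \eqref{ineq} is at least $2CH(s_w)/(1+s_w)$ for $w\ge w_1$, where $w_1\ge w_0$ does not depend on $L$. Thus
$$\int_{[w_1,\infty)}\frac{H(s_w)}{1+s_w}\,\tnu(dw)\le\tnu((0,w_1)).$$
Letting $L\to\infty$ gives $\lambda\ge-k-1$.

Next suppose that $\lambda=\infty$. Take $H(s)=(1+s)^k\mathbf 1_{s\ge L}$, with $L$ so large that $s_w\ge L$ implies $w\ge w_0$. The left side of \eqref{ineq} is then at least twice the right side, which is finite. So the right side vanishes and $W$ is bounded. This contradicts Proposition \ref{first} (ii).
\end{proof}

\subsection{Meromorphic continuation of $N$}

We use Landau's theorem: if the Mellin transform of a positive measure on $[1,\infty)$ has a finite abscissa of convergence, then this real point is a singularity of the transform. See Widder (1941), Ch. II, Sec. 5.

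Apply \eqref{test} to $H(s)=s^pe^{as}\mathbf 1_{s\ge1}$ with $\Re p<\lambda$. The events $\{S\ge1\}$ and $\{W\ge1\}$ differ only where $W$ lies in a compact subset of $(0,\infty)$. Therefore
\begin{equation}\label{entire}
\int_{[1,\infty)}w^p\left[\Lambda_{r+j+1}(w,p)-\gamma_j\Lambda_{r+j}(w,p)\right]\tnu(dw)\quad\mbox{extends to an entire function.}
\end{equation}
Put $\ell^j_m=\ell_{r+j+1,m}-\gamma_j\ell_{r+j,m}$. If \eqref{exp} holds with a given $\sigma$ for $k=r+j$ and $k=r+j+1$, it follows that
\begin{equation}\label{hol}
\sum_{0\le m<\sigma}\ell^j_m(p)N(p-m)\quad\mbox{extends holomorphically to }\Re p<\lambda+\sigma.
\end{equation}

\begin{proposition}\label{mero}
Suppose that $\lambda$ is finite and that, for some $j$ with $\int\phi_j\,d\pi=0$, \eqref{hol} holds with some $\sigma>1$. Then $N$ extends meromorphically to $\Re p<\lambda+\sigma-1$. Its poles are simple and lie in $\lambda+\N$, and $\lambda$ is one of them.
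\end{proposition}
\begin{proof}
By \eqref{l01}, $\ell_0^j=0$ and $\ell_1^j$ is affine with slope
$$(\theta-1)\int z\phi_j\,d\pi=(\theta-1)\int z^{r+j}(z-\gamma_j)^2\,\pi(dz)\ne0.$$
So \eqref{hol} expresses $\ell_1^j(p+1)N(p)$ through $N(p-1),N(p-2),\ldots$ and a function holomorphic in $\Re p<\lambda+\sigma-1$. In particular $\ell_1^j(p+1)N(p)$ is holomorphic near $\lambda$. By Landau's theorem, the only zero of $\ell_1^j(p+1)$ must be $\lambda$, and $N$ has a simple pole there. The rest follows by applying the same relation on successive strips of width one.
\end{proof}

By \eqref{a} and \eqref{exp} the proposition applies with $j=1$ and every $\sigma>1$. So $N$ is meromorphic on $\C$. Let $-g_i$ be its residue at $\lambda+i$; then $g_0>0$. Taking residues in \eqref{hol}, we obtain
\begin{equation}\label{res}
\sum_{m=0}^i\ell^j_m(\lambda+i)\,g_{i-m}=0,\qquad i\in\N,\quad j=0,\ldots,n-1.
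\end{equation}

\subsection{Computing the law of $Z$}\label{sZ}

Put
$$J_k=(k+\lambda)M_k-aM_{k+1}+bM_{k-1},\qquad\tau(t)=t^\lambda e^{-at-b/t},$$
where the real number $b$ is chosen so that $J_{r+1}=0$. Our aim is to show that $J_k=0$ for all $k\in r+1+\N$.

We first rewrite \eqref{res}. The series below are formal, and each identity between their coefficients involves only finitely many terms. Define $h(w)=1+\sum_{i\ge1}h_iw^{-i}$ by
$$\sum_{i\ge0}g_iw^{-i}=g_0\,e^{-b/w}h(w).$$
Let $\mathrm{CT}_w$ denote the constant term of an expansion at $w=\infty$ with $z$ fixed. Since $D-(1-\theta)z=t-z$, the definition of $\ell_{k,m}$ and the last identity in \eqref{id} give
$$
\sum_{m=0}^i\ell_{k,m}(\lambda+i)\,g_{i-m}=g_0\int\mathrm{CT}_w\left[s^ie^{-b\theta/s}\,t^k\,\frac{\tau(t)}{\tau(z)}\,h(w)\right]\pi(dz).
$$

Now take $(z,s)$ as the variables. Then $\eta=1+(\theta-1)z/s+\cdots$ is a power series in $z/s$, and $w=s/\eta$, $t=\eta z$. By the change of variable formula for residues, $\mathrm{CT}_w$ becomes $\mathrm{CT}_s$ after multiplication by
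$$\frac{\partial\log w}{\partial\log s}=1-\frac{\partial\log\eta}{\partial\log s}=\frac{\partial\log t}{\partial\log z}.$$
Consider the series in $1/s$, integrated term by term,
$$
\mathcal I_k=\int t^k\,\frac{\tau(t)}{\tau(z)}\,\frac{\partial\log t}{\partial\log z}\;h(s/\eta)\,\pi(dz).
$$
Then \eqref{res} says that all coefficients of $e^{-b\theta/s}(\mathcal I_{r+j+1}-\gamma_j\mathcal I_{r+j})$ vanish. Thus
\begin{equation}\label{formal}
\mathcal I_{r+j+1}=\gamma_j\,\mathcal I_{r+j},\qquad j=0,\ldots,n-1.
\end{equation}

To find the coefficients of $\mathcal I_k$ we write
$$t^k\,\frac{\tau(t)}{\tau(z)}\,\frac{\partial\log t}{\partial\log z}=z^k+\frac z{\tau(z)}\,\frac{\partial}{\partial z}\left(\tau(z)P_k\right),$$
where
$$
P_k=\frac1{\tau(z)}\int_z^tx^{k-1}\tau(x)\,dx=z^k\int_0^{\eta-1}(1+x)^{k+\lambda-1}\exp\left(-azx+\tfrac{bx}{z(1+x)}\right)dx.
$$
In the last integrand the coefficient of $x^l$ is a combination of $z^{-l},\ldots,z^l$, in which $z^l$ has the factor $(-a)^l/l!$. So the coefficient of $s^{-m}$ in $P_k$ is a combination of $z^{k+1},\ldots,z^{k+2m-1}$, in which the highest power has the factor
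$$e_m=(-a)^{m-1}(\theta-1)^m/m!\ne0.$$
Moreover $\int\frac z{\tau(z)}(\tau(z)z^l)'\,\pi(dz)=J_l$. Consequently, if $h$ were equal to $1$, the coefficient of $s^{-m}$ in $\mathcal I_k$ would be, for $m\ge1$,
$$d_{k,m}=e_mJ_{k+2m-1}+\mbox{a linear combination of }J_{k+1},\ldots,J_{k+2m-2}.$$

For the actual $h$, the first two coefficients of $\mathcal I_k$ are $M_k$ and $e_1J_{k+1}+h_1M_k$. So \eqref{formal} gives
\begin{equation}\label{Mgamma}
M_{r+j+1}=\gamma_jM_{r+j},\qquad j=0,\ldots,n-1,
\end{equation}
and then $J_{r+j+2}=\gamma_jJ_{r+j+1}$. Since $J_{r+1}=0$, we have proved the case $i=1$ of the statement
\begin{equation}\label{ind}
J_{r+1}=\cdots=J_{r+2i+2}=0\qquad\mbox{and}\qquad h_l=0\ \mbox{ for }1\le l<i.
\end{equation}

Assume \eqref{ind} for some $i\ge1$. For $k=r,\ldots,r+3$ we have $J_{k+1}=0$, so the coefficient of $s^{-i-1}$ in $\mathcal I_k$ is
$$d_{k,i+1}+i(\theta-1)h_iM_{k+1}+h_{i+1}M_k.$$
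The last term drops out of \eqref{formal} because of \eqref{Mgamma}. We use the three conditions in turn.
\begin{itemize}
\item We have $d_{r,i+1}=d_{r+1,i+1}=0$. So $j=0$ gives $h_i(\gamma_1-\gamma_0)M_{r+1}=0$, that is $h_i=0$.
\item Then $j=1$ gives $d_{r+2,i+1}=0$, that is $J_{r+2i+3}=0$.
\item Then $j=2$ gives $d_{r+3,i+1}=0$, that is $J_{r+2i+4}=0$.
\end{itemize}
Thus \eqref{ind} holds for all $i$, and Proposition \ref{stein} yields
\begin{equation}\label{mu}
\mu(dz)\propto z^{\lambda-1}e^{-\theta az-b/z}\,dz.
\end{equation}
Here $b\ge0$. If $b=0$, then $\lambda>0$ and $\lambda+r>0$, since $\mu$ is finite and $\E Z^r<\infty$.

\subsection{Linear equations for the law of $W$}\label{slin}

Define a locally finite measure $G$ on $(0,\infty)$ by
$$\nu(dw)=w^{-\lambda-1}e^{-aw-b/w}\,G(dw).$$
It remains to show that $b>0$ and that the distributional derivative $G'$ is zero.

We now take $(s,w)$ as the variables, with $w$ between $s$ and $s/\theta$. Then
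\begin{equation}\label{tsw}
t=\frac{s(w-s)}{s-\theta w},\qquad\partial_wt=\frac{(s+\theta t)^2}{(1-\theta)s^2},\qquad\partial_st=\frac{s^2+2\theta st+\theta t^2}{(\theta-1)s^2}.
\end{equation}
Let $E_k(s,w)=t^k\tau(t)$ in this region and $E_k=0$ outside it. Put
\begin{align}
I_k(s)&=\int E_{k-1}\,\partial_wt\;G(dw),\nonumber\\
Q_k(s)&=\int\partial_wE_k\;G(dw)=(k+\lambda)I_k-aI_{k+1}+bI_{k-1},\label{Q}
\end{align}
where the last term is absent if $b=0$. By \eqref{id}, \eqref{mu} and the invariance of $dz\,dw/(zw)$, there is a constant $C\ne0$ such that
\begin{equation}\label{dens}
\E\,T^kH(S)=C\int_0^\infty H(s)\,s^{-\lambda-1}e^{-as-b\theta/s}\,I_k(s)\,ds.
\end{equation}
So the hypothesis and \eqref{Mgamma} give $I_k=I_rM_k/M_r$ almost everywhere, for $k=r,\ldots,r+n$. Since the $J_k$ vanish,
\begin{equation}\label{Q0}
Q_{r+1}=\cdots=Q_{r+n-1}=0.
\end{equation}
Next, $\partial_s(E_{k-1}\partial_wt)=\partial_w(E_{k-1}\partial_st)$. With \eqref{tsw} this gives
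\begin{equation}\label{transport}
(\theta-1)\,I_k'=Q_{k-1}+\frac{2\theta}s\,Q_k+\frac\theta{s^2}\,Q_{k+1}.
\end{equation}

Suppose that $b=0$. As $\lambda+r>0$, the function $s\mapsto E_r\partial_wt$ is absolutely continuous, so \eqref{transport} holds for $k=r+1$ in the sense of distributions. Also $(r+\lambda)M_r=aM_{r+1}$, so $Q_r=0$. Together with \eqref{Q0} this shows that $I_{r+1}$ is constant. Since $\lambda>0$, \eqref{dens} then makes $\E T^{r+1}$ zero or infinite, which is impossible.

Hence $b>0$. All the $E_k$ are now smooth on $(0,\infty)^2$, so the $I_k$ and $Q_k$ are smooth and the relations above hold everywhere.

Finally, fix $s$ and apply Proposition \ref{stein} to the image of $E_{-1}|\partial_wt|\,G(dw)$ under $w\mapsto t$, whose moments are the $|I_k(s)|$. We obtain the implication
\begin{equation}\label{local}
Q_k(s)=0\mbox{ for all }k\in r+1+\N\quad\Longrightarrow\quad G'=0\mbox{ strictly between }s\mbox{ and }s/\theta.
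\end{equation}

\subsection{Conclusion of the proof}\label{send}

Let $\theta<1$. We show first that $G'$ vanishes near infinity, and then that its support has no largest point.

Put $A=a/(1-\theta)$, $B=b(1-\theta)$, $l=\lambda+r+1$ and $L=(1-\theta)s/\theta$. For $w=s+x$ we have $t=\frac x{(1-\theta)(1-x/L)}$. So, up to a positive factor depending only on $s$, the kernel $E_{r+1}(s,s+x)$ equals $f(x)\omega_L(x)$, where
$$f(x)=x^le^{-Ax-B/x}\,\mathbf 1_{x>0},\qquad\omega_L(x)=\left(1-\tfrac xL\right)^{-l}\exp\left(-\tfrac{Ax^2}{L-x}\right)\mathbf 1_{x<L}.$$
For complex measures on $[0,\infty)$ we use the norm $\|\rho\|=\int e^{Ax/2}|\rho|(dx)$, which is submultiplicative under convolution.

\begin{proposition}\label{factor}
\begin{enumerate}
\item[(i)] For $\xi\in\R$ we have $e^{-i\xi x}f(x)=(f*\rho_\xi)(x)$, where $\|\rho_\xi-\delta_0\|\le e^{C\sqrt{|\xi|}}-1$.
\item[(ii)] For large $L$ we have $f\omega_L=f+f*\kappa_L$, where $\|\kappa_L\|\to0$ as $L\to\infty$.
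\end{enumerate}
\end{proposition}
\begin{proof}
We use the formula $\int_0^\infty y^{v-1}e^{-py-q/y}dy=2(q/p)^{v/2}K_v(2\sqrt{pq})$, valid for $\Re p>0$ and $q>0$. For real $v$ the Bessel function satisfies $|K_v(\zeta)|\le K_v(\Re\zeta)$ when $\Re\zeta>0$, and $\sqrt x\,e^xK_v(x)$ has a finite positive limit as $x\to\infty$.

(i) The function $f$ is proportional to a GIG density. Every GIG law is infinitely divisible, by Barndorff-Nielsen and Halgreen (1977). Let $\Pi$ be the L\'evy measure, $d\ge0$ the drift, and $\widehat f(\zeta)=\int e^{-\zeta x}f(x)\,dx$. As $\zeta\to\infty$,
$$d+\int xe^{-\zeta x}\,\Pi(dx)=-\frac{\widehat f\,'(\zeta)}{\widehat f(\zeta)}=\sqrt{\tfrac B{A+\zeta}}\;\frac{K_{l+2}(2\sqrt{B(A+\zeta)})}{K_{l+1}(2\sqrt{B(A+\zeta)})}=O(\zeta^{-1/2}).$$
So $d=0$, and $\int_{(0,\eps]}x\,\Pi(dx)\le C\sqrt\eps$ for $\eps\le1$. A dyadic sum gives $\Pi((\eps,1])\le C/\sqrt\eps$. An infinitely divisible law and the tail of its L\'evy measure have the same exponential moments (Sato (1999), Theorem 25.17), so $\int_1^\infty xe^{Ax/2}\Pi(dx)<\infty$.

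These bounds show that $\|(e^{-i\xi x}-1)\Pi\|\le C\sqrt{|\xi|}$. Let $\rho_\xi$ be the convolution exponential of $(e^{-i\xi x}-1)\Pi$. It satisfies the stated bound, and its Laplace transform is $\widehat f(\zeta+i\xi)/\widehat f(\zeta)$, as required.

(ii) The function $\omega_L$ is a Schwartz function on $\R$. Write $\omega_L(x)=\int e^{-i\xi x}m_L(\xi)\,d\xi$, so that $\int m_L=\omega_L(0)=1$. With $y=1-x/L$ we have $\omega_L=y^{-l}e^{-AL(y+1/y-2)}$. Hence, up to an absolute constant factor, $m_L(\xi)$ equals
$$L\,e^{(2A+i\xi)L}\left(\tfrac A{A+i\xi}\right)^{(1-l)/2}K_{1-l}\left(2L\sqrt{A(A+i\xi)}\right).$$
Since $\Re\sqrt{A(A+i\xi)}-A\ge c\min(\xi^2,\sqrt{|\xi|})$ for some $c>0$, we get for $L\ge1$
$$|m_L(\xi)|\le C\sqrt L\,(1+|\xi|)^C\exp\left(-cL\min(\xi^2,\sqrt{|\xi|})\right).$$
By (i), the measure $\kappa_L=\int m_L(\xi)(\rho_\xi-\delta_0)\,d\xi$ has the stated properties.
\end{proof}

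Let $\Theta(s)=\int f'(w-s)\,G(dw)$ for $s\ge1$. Since $N(\lambda-1)<\infty$, we have $\int_1^\infty w^{-2}G(dw)<\infty$, so $\Theta(s)=O(s^2)$. By Proposition \ref{factor} (ii), the equation $Q_{r+1}(s)=0$ reads
$$\Theta(s)=-\int\Theta(s+x)\,\kappa_L(dx).$$
Choose $s_0\ge1$ such that $\|\kappa_L\|\le1/2$ for $s\ge s_0$. The finite number $\sup_{s\ge s_0}e^{-As/2}|\Theta(s)|$ is at most half of itself, so $\Theta=0$ on $[s_0,\infty)$. By Proposition \ref{factor} (i), for every $\xi\in\R$,
$$\int\partial_w\left[e^{-i\xi(w-s_0)}f(w-s_0)\right]G(dw)=\int\Theta(s_0+x)\,\rho_\xi(dx)=0.$$
So the tempered distribution $f(\cdot-s_0)\,G'$ has zero Fourier transform, and $G'=0$ on $(s_0,\infty)$.

Suppose that $G'\ne0$, and let $s_1>0$ be the largest point of its support. Then $Q_k(s_1)=0$ for all $k$. Choose $\eps>0$ so small that $0\le t\le1/2$ when $s_1-\eps\le s\le w\le s_1+\eps$. Let $\chi$ be smooth, equal to $1$ for $w\le s_1+\eps/2$ and to $0$ for $w\ge s_1+\eps$. Then $Q_k(s)=\int\partial_w(\chi E_k)\,G(dw)$. Hence the functions $Q_k$, $k\in r+1+\N$, are bounded on $[s_1-\eps,s_1]$ by a single constant $C_0$.

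By \eqref{Q} and \eqref{transport}, $Q_k'$ is a combination of $Q_{k-2},\ldots,Q_{k+2}$ with coefficients that are $O(1+|k|)$ on this interval. Because $Q_{r+1}=Q_{r+2}=0$, we need this relation only for $k\ge r+3$, where it involves no index below $r+1$. Thus $q_i=\max(|Q_{r+1}|,\ldots,|Q_{r+i}|)$ satisfies
$$q_i(s)\le C\,i\int_s^{s_1}q_{i+2}(x)\,dx,\qquad i\ge1.$$
Iterating $m$ times gives $q_i(s)\le C_0\,[C(i+2m)(s_1-s)]^m/m!$. This tends to $0$ as $m\to\infty$ if $2eC(s_1-s)<1$.

So \eqref{local} applies at points $s<s_1$ arbitrarily close to $s_1$. It shows that $G'$ vanishes near $s_1$, a contradiction. Therefore $G'=0$ and $W\sim\GIG(-\lambda,a,b)$. With \eqref{mu} this proves Theorem \ref{equiv} for $\theta<1$.\qed

\section{Proof of Theorem \ref{equiv} for $\theta>1$}

Now $n=4$. The new difficulty is that $\pi(dz)=e^{a(\theta-1)z}\mu(dz)$ is an increasing tilt, so the finiteness of its moments has to be proved. Note that $s-w=|D|\le(\theta-1)z$, and that $s$ increases with $z$.

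\subsection{Choice of the tilt}

\begin{proposition}\label{tilt}
There is $a>0$ such that $M_{r+4}<\infty$ and $\int\phi_j\,d\pi=0$ for $j=0,1,2$.
\end{proposition}
\begin{proof}
Let $a=\sup\{\zeta\ge0:\E T^re^{\zeta S}<\infty\}$. By the hypothesis, the numbers $\E T^{r+j}e^{\zeta S}$, $0\le j\le4$, are finite or infinite together.

We first show that $a<\infty$. By Proposition \ref{first} (iii) we can fix $\zeta$ with $\E\,\phi_1(Z)e^{\zeta(\theta-1)Z}\in(0,\infty]$. Then $\int\phi_1(t)e^{\zeta|D|}\mu(dz)>0$ for all $w$ larger than some $w_0$, by Fatou's lemma for the positive part and dominated convergence for the negative part. The integrand changes sign once, from negative to positive. So its integral over the half-line $\{z:s>\theta w_0\}$ is non-negative for $w>w_0$. This half-line is empty for $w\le w_0$ and is all of $(0,\infty)$ for $w>\theta w_0$. As $W$ is unbounded, finiteness of $\E T^re^{\zeta S}$ would give $\E\,\phi_1(T)e^{\zeta S}\mathbf 1_{S>\theta w_0}>0$, contrary to \eqref{test}. Hence $a\le\zeta$.

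Next, let $\phi$ be a linear combination of $\phi_0,\ldots,\phi_3$ which is negative for large $t$. Then $\int\phi^+d\pi<\infty$. We claim that
\begin{equation}\label{sign}
\int\phi^-\,d\pi\le\int\phi^+\,d\pi.
\end{equation}
Suppose not. Take $\zeta_+>a$ close to $a$. Take $\zeta_-\in[0,a)$ close to $a$, or $\zeta_-=0$ if $a=0$. There are then constants $0<C_1<C_2$ and $w_1$ such that, for $w\ge w_1$,
$$\int\phi^+(t)e^{\zeta_+|D|}\mu(dz)\le C_1,\qquad\int\phi^-(t)e^{\zeta_-|D|}\mu(dz)\ge C_2.$$
The function $H(s)=\min(e^{\zeta_+s},Le^{\zeta_-s})$ is admissible in \eqref{test} and satisfies $e^{\zeta_-|D|}\le H(s)/H(w)\le e^{\zeta_+|D|}$. So, with $C$ independent of $L$,
$$C_2\,\E H(W)\mathbf 1_{W\ge w_1}\le\E\,\phi^-(T)H(S)=\E\,\phi^+(T)H(S)\le C_1\,\E H(W)\mathbf 1_{W\ge w_1}+C.$$
All these terms are finite. Letting $L\to\infty$ gives $\E e^{\zeta_+W}<\infty$ and $\E|\phi(T)|e^{\zeta_+S}<\infty$. For large $T$ we have $T^r\le C|\phi(T)|$, while for bounded $T$ we have $T^re^{\zeta_+S}\le CZ^re^{\zeta_+W}$. Thus $\E T^re^{\zeta_+S}<\infty$, contrary to the definition of $a$. This proves \eqref{sign}.

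The choice $\phi=-\phi_3$ in \eqref{sign} gives $M_{r+4}<\infty$. The choice $\phi=\pm\phi_j-\eps\phi_3$, with $j\le2$ and $\eps\downarrow0$, gives $\int\phi_j\,d\pi=0$. Finally $a\ne0$, by Proposition \ref{first} (iv).
\end{proof}

\subsection{All moments of $\pi$ are finite}

Put $c=a(\theta-1)>0$.

\begin{proposition}\label{finexp}
Let $k\in\{r,\ldots,r+4\}$ and $\sigma>0$.
\begin{enumerate}
\item[(i)] If $M_{k+2\sigma}<\infty$, then \eqref{exp} holds.
\item[(ii)] If $M_{k-1+2\sigma}<\infty$, then $\Lambda_k(w,p)-\int z^ke^{-cz^2/w}\pi(dz)$ has an expansion of the form \eqref{exp}, with other polynomials as coefficients.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\Lambda_k=\int z^k\Psi\,d\pi$, where $\Psi=\eta^{k+p}e^{-cv}$ and $v=z^2/(z+w)$. On $z\le1$, Taylor's formula in $1/w$ applies directly.

For $z>1$, regard $\Psi$ as a function of $x=z^2/w\ge0$ and $y=1/z\in[0,1]$. Then
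$$v=\tfrac x{1+xy},\qquad\eta=1+(\theta-1)yv\in[1,\theta],\qquad\partial_xv=(1-yv)^2,\qquad\partial_yv=-v^2.$$
So every derivative of $\Psi$ is bounded by $e^{-cv}$ times a polynomial in $v$, and is therefore bounded. Consequently the Taylor remainder in $x$, after the terms of order less than $\sigma$, is $O(x^\sigma)$ for all $x\ge0$. This proves (i). For (ii), note that $\Psi(x,0)=e^{-cx}$. So $\Psi(x,y)-e^{-cx}$ is $y$ times a function with bounded derivatives in $x$, and the same argument applies.
\end{proof}

Since $M_{r+4}<\infty$, Proposition \ref{tail} now applies, and $\lambda$ is finite. Fix $k=r+4$ and suppose, for a contradiction, that
$$\sigma_0=\sup\{\sigma\ge0:M_{k+2\sigma}<\infty\}<\infty.$$
For $j=0$, \eqref{hol} holds with every $\sigma<\sigma_0+\frac32$. By Proposition \ref{mero}, $N$ is meromorphic in the half-plane $\Omega=\{\Re p<\lambda+\sigma_0+\frac12\}$, its poles there are simple and lie in $\lambda+\N$, and
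\begin{equation}\label{pole}
\eps N(\lambda-\eps)\to g_0>0\quad\mbox{as }\eps\downarrow0.
\end{equation}

Let $m\in\N$ be the largest integer with $M_{k+2m}<\infty$, and put
$$R(w)=(-1)^{m+1}\int z^k\Big[e^{-cz^2/w}-\sum_{i=0}^m\tfrac{(-cz^2/w)^i}{i!}\Big]\pi(dz).$$
This function is positive. It lies between two positive multiples of
\begin{equation}\label{Rsize}
\int z^k\min\left((z^2/w)^m,\,(z^2/w)^{m+1}\right)\pi(dz).
\end{equation}
In particular $w^mR(w)\to0$ and $w^{m+1}R(w)\to\infty$ as $w\to\infty$. So the abscissa of convergence of
$$N_R(p)=\int_{[1,\infty)}w^pR(w)\,\tnu(dw)$$
is $\lambda+\sigma_1$, with $m\le\sigma_1\le m+1$.

By Proposition \ref{finexp}, $\Lambda_k-\gamma_3\Lambda_{k-1}+(-1)^mR$ has an expansion of the form \eqref{exp} for every $\sigma<\sigma_0+\frac12$. So \eqref{entire} with $j=3$ shows that $N_R$ extends meromorphically to $\Omega$, with at most simple poles, all in $\lambda+\N$.

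If $\sigma_1<\sigma_0+\frac12$, then by Landau's theorem $\lambda+\sigma_1$ is a simple pole of $N_R$, and $\sigma_1\in\{m,m+1\}$. But by \eqref{pole}, $\eps N_R(\lambda+\sigma_1-\eps)$ tends to $0$ in the first case and to $\infty$ in the second. Hence $\sigma_1\ge\sigma_0+\frac12$.

Take $\sigma=\sigma_0+\frac14>m$. Then $N_R(\lambda+\sigma)$ converges, and \eqref{Rsize} gives
\begin{equation}\label{double}
\int z^{k+2m}\left(\int_{[1,z^2]}w^{\lambda+\sigma-m}\,\tnu(dw)\right)\pi(dz)<\infty.
\end{equation}
By Karamata's Tauberian theorem (Feller (1971), Sec. XIII.5), \eqref{pole} implies $\int_{[1,x]}w^\lambda\,\tnu(dw)\sim g_0\log x$ as $x\to\infty$. So, for fixed $\eps\in(0,1)$ and large $z$, the measure $w^\lambda\tnu(dw)$ gives mass at least $1$ to $[z^{2(1-\eps)},z^2]$. The inner integral in \eqref{double} is then at least $z^{2(1-\eps)(\sigma-m)}$. For small $\eps$ this contradicts the definition of $\sigma_0$.

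\subsection{Conclusion of the proof}

We have shown that $M_k<\infty$ for all $k\ge r$, so \eqref{exp} holds for every $\sigma$. Hence \eqref{res} holds, and Sections \ref{sZ} and \ref{slin} apply. They give \eqref{mu} with $b>0$, and $Q_{r+1}=Q_{r+2}=Q_{r+3}=0$.

By \eqref{transport}, $I_{r+2}$ is constant, and so are its multiples $I_r,\ldots,I_{r+4}$. Suppose that, for some $k\ge r+3$, the functions $I_r,\ldots,I_{k+1}$ are constant and $Q_{r+1}=\cdots=Q_k=0$. Then \eqref{transport} gives $Q_{k+1}=0$, and \eqref{Q} shows that $I_{k+2}$ is constant. By induction $Q_k=0$ for all $k\in r+1+\N$. Now \eqref{local} gives $G'=0$ on $(0,\infty)$, that is $W\sim\GIG(-\lambda,a,b)$.\qed

\section{Bibliographical comments}

The MY property comes from Matsumoto and Yor (2001), and its converse from Letac and Weso\l owski (2000). Two later lines of work are close to this paper.

(1) \emph{Regression characterizations.} Besides Weso\l owski (2002) and Chou and Huang (2004), see Weso\l owski (2015) and Piliszek and Weso\l owski (2017) for the gamma and Kummer laws. Conditions of the form \eqref{R}, on ratios of consecutive conditional moments, are taken from this literature.

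(2) \emph{Yang-Baxter maps.} Sasada and Uozumi (2022) placed $F_{dK}^{(\alpha,\beta)}$ in a hierarchy of independence preserving Yang-Baxter maps. The laws attached to the other members are characterized in Koudou and Weso\l owski (2025) and in Ko\l odziejek, Letac, Piccioni and Weso\l owski (2025). Gyotoku (2026) treats these maps together by web geometry, for positive continuous densities. Letac, Piccioni and Weso\l owski (2026) prove the matrix variate GIG characterization for positive twice differentiable densities. All the results in this second group assume that $U$ and $V$ are independent.

\bigskip
\small
\noindent{\bf References}
\begin{enumerate}
\item {\sc Bao, K.V., Noack, C.}, Characterizations of the generalized inverse Gaussian, asymmetric Laplace, and shifted (truncated) exponential laws via independence properties. {\em arXiv} {\bf 2107.01394} (2021).
\item {\sc Barndorff-Nielsen, O., Halgreen, C.}, Infinite divisibility of the hyperbolic and generalized inverse Gaussian distributions. {\em Z. Wahrsch. Verw. Gebiete} {\bf 38} (1977), 309--312.
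\item {\sc Chou, C.-W., Huang, W.-J.}, On characterizations of the gamma and generalized inverse Gaussian distributions. {\em Statist. Probab. Lett.} {\bf 69} (2004), 381--388.
\item {\sc Croydon, D.A., Sasada, M.}, Detailed balance and invariant measures for systems of locally-defined dynamics. {\em arXiv} {\bf 2007.06203} (2020).
\item {\sc Feller, W.}, {\em An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley (1971).
\item {\sc Gyotoku, Y.}, The independence-preserving property and planar web geometry. {\em arXiv} {\bf 2607.20646} (2026).
\item {\sc Ko\l odziejek, B., Letac, G., Piccioni, M., Weso\l owski, J.}, Probability laws associated to the independence preserving quadrirational Yang-Baxter maps -- the ultimate case. {\em arXiv} {\bf 2501.17007} (2025).
\item {\sc Koudou, A.E., Ley, C.}, Characterizations of GIG laws: a survey. {\em Probab. Surveys} {\bf 11} (2014), 161--176.
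\item {\sc Koudou, A.E., Weso\l owski, J.}, Independence preserving property of Kummer laws. {\em Bernoulli} {\bf 31} (2025); {\em arXiv} {\bf 2212.03150}.
\item {\sc Letac, G., Piccioni, M., Weso\l owski, J.}, GIG random matrices and a Yang-Baxter extension of the Matsumoto-Yor property. {\em arXiv} {\bf 2602.12713} (2026).
\item {\sc Letac, G., Weso\l owski, J.}, An independence property for the product of GIG and gamma laws. {\em Ann. Probab.} {\bf 28} (2000), 1371--1383.
\item {\sc Letac, G., Weso\l owski, J.}, About an extension of the Matsumoto-Yor property. {\em arXiv} {\bf 2203.05404} (2022).
\item {\sc Matsumoto, H., Yor, M.}, An analogue of Pitman's $2M-X$ theorem for exponential Wiener functionals. Part II: the role of the generalized inverse Gaussian laws. {\em Nagoya Math. J.} {\bf 162} (2001), 65--86.
\item {\sc Piliszek, A., Weso\l owski, J.}, Change of measure technique in characterizations of the gamma and Kummer distributions. {\em arXiv} {\bf 1702.02839} (2017).
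\item {\sc Sasada, M., Uozumi, R.}, Yang-Baxter maps and independence preserving property. {\em arXiv} {\bf 2212.00963} (2022).
\item {\sc Sato, K.}, {\em L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press (1999).
\item {\sc Weso\l owski, J.}, The Matsumoto-Yor independence property for GIG and gamma laws, revisited. {\em Math. Proc. Cambridge Philos. Soc.} {\bf 133} (2002), 153--161.
\item {\sc Weso\l owski, J.}, On the Matsumoto-Yor type regression characterization of the gamma and Kummer distributions. {\em Statist. Probab. Lett.} {\bf 107} (2015), 145--149.
\item {\sc Widder, D.V.}, {\em The Laplace Transform}, Princeton University Press (1941).
\end{enumerate}
\end{document}
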